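\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\avrg}[1]{\langle #1\rangle}

\title{A short proof of the Eyring--Kramers law\\ for slowly oscillating bistable diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Berglund's Eyring--Kramers law for the mean transition time of a weakly noisy particle in a slowly oscillating double-well potential. A small tilt of the potential turns the classical formula for the static mean passage time into an explicit subsolution or supersolution for the forced system, and Dynkin's formula then gives the result. The proof uses no invariant measure, eigenfunction expansion or capacity. It also improves the error term: for noise intensity $\sigma$, the forcing frequency need only be small compared with $\sigma^2/\log(\sigma^{-1})$, instead of exponentially small, and the wells may be arbitrarily asymmetric.
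\end{abstract}

\noindent{\small\emph{} \\
2020 \emph{Mathematics Subject Classification.} 60H10, 34F05 (primary), 60J60 (secondary).\\
\emph{Keywords and phrases.} Eyring--Kramers law, first-hitting time, periodic forcing, Dynkin's formula, sub- and supersolutions, averaging.}

\section{Introduction}

The subject of this note is the effect of slow periodic forcing on the stochastic differential equation
\[
 \dd x_t=-V_0'(x_t)\dd t+\sigma\dd W_t\;,
\]
where the confining potential $V_0$ has two minima $x^*_-<x^*_+$, separated by a maximum $x^*_0$. Without forcing, the mean of the first-hitting time $\tau_+$ of $x^*_+$ is found by two quadratures:
\begin{equation}\label{eq:static}
 \E_x[\tau_+]=\frac{2}{\sigma^2}\int_x^{x^*_+}\int_{-\infty}^{x_2}\e^{2[V_0(x_2)-V_0(x_1)]/\sigma^2}\dd x_1\dd x_2\;,\qquad x<x^*_+\;.
\end{equation}
Evaluating this integral for small $\sigma$ gives the law of Eyring and Kramers~\cite{Eyring,Kramers},
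\[
 \E_{x^*_-}[\tau_+]=\frac{1+O(\sigma^2)}{r_-}\;,\qquad
 r_-=\frac{\sqrt{|V_0''(x^*_0)|V_0''(x^*_-)}}{2\pi}\,\e^{-2[V_0(x^*_0)-V_0(x^*_-)]/\sigma^2}\;.
\]

In higher dimension there is no formula like~\eqref{eq:static}. Reversible diffusions were treated by Bovier, Eckhoff, Gayrard and Klein~\cite{BEGK,BGK} through potential theory, and by Helffer, Klein and Nier~\cite{HKN} through semiclassical analysis. Landim, Mariani and Seo~\cite{LMS} and Lee and Seo~\cite{LeeSeo} dealt with non-reversible diffusions having a Gibbs invariant measure, and Nectoux~\cite{Nectoux} has recently treated a class of non-Gibbsian ones.

Suppose now that $V_0$ depends periodically on a phase $y$ advancing at a small speed $\eps$, so that the rate becomes a function $r_-(y)$. The description of such systems by frozen rates is familiar in physics, see Talkner and \L uczka~\cite{TL}. Rigorous results on exponential time scales are due to Freidlin~\cite{Freidlin}, Herrmann and Imkeller~\cite{HI}, and Landim and Lee~\cite{LL}. The sharp asymptotics of the mean transition time were established by Berglund~\cite{B}. With time counted in forcing periods, they read
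\begin{equation}\label{eq:intro}
 \E[\tau_+]=\frac{\eps}{\int_0^1 r_-(y)\dd y}\,[1+R_1(\eps,\sigma)]\;.
\end{equation}
If both wells have the same minimal depth $h^{\min}$, his bound on $R_1$ is small when
\[
 \e^{-2h^{\min}/\sigma^2}\ll\eps\ll\e^{-h^{\min}/(2\sigma^2)}\;,
\]
up to powers of $\sigma$. This range shrinks, and eventually disappears, as the wells become asymmetric. The proof in~\cite{B}, which is the only one we know of, expands the invariant density in static eigenfunctions and controls the resulting infinite system of differential equations. It then estimates committors and a capacity in the framework of~\cite{LMS}, and ends with a coupling argument.

Here we derive~\eqref{eq:intro} directly from~\eqref{eq:static}. We normalise the integral~\eqref{eq:static} so that it is close to $1$ in the left well. Its $y$-derivatives are then bounded in terms of its $x$-derivative, up to a harmless remainder. The motion of $y$ can therefore be compensated by a small extra drift in the $x$-direction, that is, by tilting the potential. This gives Theorem~\ref{thm:main}, according to which
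\[
 |R_1(\eps,\sigma)|\lesssim\sigma^2+\frac{\eps\log(\sigma^{-1})}{\sigma^2}+\frac1\eps\int_0^1r_-(y)\dd y
\]
as long as the middle term is small. The main theorem of~\cite{B} is recovered in full as Corollary~\ref{cor:B}.

Several ingredients are borrowed. Correcting a test function so as to average an oscillating coefficient is the perturbed test function method~\cite{PSV}. Solutions of Poisson equations were used as test functions for metastability by Evans and Tabrizian~\cite{ET}, see also Seo~\cite{Seo}. The tilt is related to the comparison with larger and smaller static drifts in~\cite{HI,LL}, which is carried out there pathwise, on short time intervals. The rough bound in Section~\ref{ssec:rough} uses an exponential barrier function, as in Ishii and Souganidis~\cite{IS}.

Section~\ref{sec:results} contains the assumptions and the statements. The proof occupies Sections~\ref{sec:avg} to~\ref{sec:proof}, apart from two estimates of Laplace integrals given in Appendix~\ref{app}.

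\subsection*{Notations}

By $X\lesssim Y$ we mean that $X\le CY$ for all sufficiently small $\eps$ and $\sigma$, with a constant $C$ that depends neither on these parameters nor on the point $(x,y)$. We write $X=O(Y)$ for $|X|\lesssim Y$, and $X\asymp Y$ for $X\lesssim Y\lesssim X$. We also set
\[
 \ell=\log(\sigma^{-1})\;,\qquad \avrg{f}=\int_0^1f(y)\dd y\;,\qquad [a]_+=\max\{a,0\}\;,\qquad a\wedge a'=\min\{a,a'\}\;.
\]

\section{Results}\label{sec:results}

\subsection{Set-up}

Let $z_t=(x_t,y_t)$ solve
\[
 \dd x_t=\frac1\eps b(x_t,y_t)\dd t+\frac{\sigma}{\sqrt\eps}\dd W^x_t\;,\qquad
 \dd y_t=\dd t+\sigma\varrho\dd W^y_t\;,
\]
with independent Brownian motions $W^x,W^y$, small parameters $\eps,\sigma>0$ and a fixed $\varrho\ge0$. The hypotheses on the drift are those of~\cite{B}:
\begin{itemize}
\item $b\in C^4(\R^2)$ and $b(x,y+1)=b(x,y)$;
\item each $b(\cdot,y)$ has exactly three zeros $x^*_-(y)<x^*_0(y)<x^*_+(y)$, all of them simple;
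\item for some $M,L>0$, one has $xb(x,y)\le-Mx^2$ on $\{|x|\ge L\}$.
\end{itemize}
Thus the process does not explode, and the zeros are periodic $C^4$ functions with values in $(-L,L)$. The generator is
\[
 \cL=\frac1\eps\cL_x+\cL_y\;,\qquad
 \cL_x=\frac{\sigma^2}{2}\partial_{xx}+b\,\partial_x\;,\qquad
 \cL_y=\partial_y+\frac{\varrho^2\sigma^2}{2}\partial_{yy}\;.
\]

\subsection{Static system}

For frozen $y$, the potential, well depths, curvatures and Kramers rates are
\begin{gather*}
 V_0(x,y)=-\int_{x^*_0(y)}^xb(s,y)\dd s\;,\qquad h_\pm(y)=-V_0(x^*_\pm(y),y)\;,\\
 \omega_i(y)=|\partial_xb(x^*_i(y),y)|^{1/2}\quad(i\in\{-,0,+\})\;,\qquad
 r_\pm(y)=\frac{\omega_\pm(y)\omega_0(y)}{2\pi}\e^{-2h_\pm(y)/\sigma^2}\;.
\end{gather*}
The error term of~\cite{B} is expressed through
\[
 h^{\min}_\pm=\min_yh_\pm(y)\;,\qquad H=|h_-^{\min}-h_+^{\min}|\;,\qquad H_-=[h_-^{\min}-h_+^{\min}]_+\;,
\]
and through the smallest nonzero eigenvalue $\lambda_1(y)$ of the one-dimensional operator $-\cL_x$. It is classical that
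\begin{equation}\label{eq:gap}
 \lambda_1(y)\asymp r_-(y)+r_+(y)\;.
\end{equation}
This is a weak form of the static Eyring--Kramers law for the spectral gap~\cite{BGK,HKN}; in dimension one it also follows from Muckenhoupt's criterion~\cite{Muck}. We need~\eqref{eq:gap} only to rewrite our error term in the notation of~\cite{B}. It plays no part in Theorem~\ref{thm:main}.

\subsection{Main results: expected transition time}

Fix $\hat\rho\ge0$ such that $x^*_-(y)+\hat\rho<x^*_0(y)<x^*_+(y)-\hat\rho$ for all $y$, and put
\[
 \A=\{(x,y)\colon x\le x^*_-(y)+\hat\rho\}\;,\qquad
 \B=\{(x,y)\colon x\ge x^*_+(y)-\hat\rho\}\;.
\]
Let $\tau_\B$ be the first-hitting time of $\B$, and define $R_1$ by
\begin{equation}\label{eq:R1}
 \E_{(x,y)}[\tau_\B]=\frac{\eps}{\avrg{r_-}}\,[1+R_1(\eps,\sigma)]\;.
\end{equation}

\begin{theorem}[Main result]\label{thm:main}
The following bounds hold uniformly over initial conditions $(x,y)\in\A$ with $x\ge-L$.
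\begin{enumerate}
\item[(a)] There is a constant $c_0>0$ such that, for $\eps\le c_0\sigma^2/\ell$,
\[
 |R_1(\eps,\sigma)|\lesssim\sigma^2+\frac{\eps\ell}{\sigma^2}+\frac{\avrg{r_-}}{\eps}\;.
\]
\item[(b)] For each fixed $\gamma>0$, and with no relation imposed between $\eps$ and $\sigma$,
\[
 |R_1(\eps,\sigma)|\lesssim\e^{\gamma/\sigma^2}+\frac{\avrg{r_-}}{\eps}\;.
\]
Here the constant and the smallness thresholds for $\eps$ and $\sigma$ depend on $\gamma$.
\end{enumerate}
\end{theorem}

\begin{cor}[Berglund's theorem for the fast-forcing regime]\label{cor:B}
For every initial condition on $\partial\A$, relation~\eqref{eq:R1} holds with
\begin{equation}\label{eq:B}
 |R_1(\eps,\sigma)|\lesssim\sigma^2+\biggl(\frac{\eps\ell^3}{\sigma^2}+\frac{\eps^2\ell}{\sigma^{7/2}\avrg{\lambda_1}^{1/2}}+\frac{\avrg{\lambda_1}^2}{\eps}\biggr)\e^{2H/\sigma^2}+\frac{\avrg{\lambda_1}}{\eps}\bigl(1+\e^{2H_-/\sigma^2}\bigr)\;.
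\end{equation}
\end{cor}

\subsection{Discussion}

Part~(a) gives $R_1\to0$ whenever $\sigma\to0$ and $\avrg{r_-}\ll\eps\ll\sigma^2/\ell$, whatever the depth of the right well. The condition $\eps\ll\sigma^2$ is conjectured in~\cite{B} to be a sufficient upper restriction. We reach it up to the factor $\ell$, and leave the remaining window open. Part~(b) is needed only because~\eqref{eq:B} also makes an assertion when its right-hand side is exponentially large.

The values $\varrho=0$ and $\hat\rho=0$ are allowed. The first corresponds to deterministic forcing, and the second to the passage from $x^*_-$ to $x^*_+$, as in~\eqref{eq:intro}.

On the way to~\eqref{eq:B}, the paper~\cite{B} describes the invariant density, and expresses through it the transition time averaged over an equilibrium measure, also for slower forcing. Our argument bypasses these two statements and does not reprove them.

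\subsection{Outline of the proof}

Suppose that a function $u$ were equal to $1$ on $\A$ and $0$ on $\partial\B$ up to small errors, and satisfied $\eps\cL u=-r_-$ up to a small relative error. Dynkin's formula would then show that $\E\int_0^{\tau_\B}r_-(y_t)\dd t$ is close to $\eps$. In Section~\ref{sec:avg} we check that this expectation is also close to $\avrg{r_-}\E[\tau_\B]$. In Section~\ref{sec:test} we construct two functions $u^\pm$, each satisfying one of the two inequalities required of $\cL u$. Section~\ref{sec:proof} combines these facts.

\section{Averaging over the slow variable}\label{sec:avg}

From now on the initial point $z_0$ is as in Theorem~\ref{thm:main}, and $\theta\le\tau_\B$ denotes a stopping time of finite mean. We use Dynkin's formula in the following form. If $f\ge0$ is $C^2$ on $\{x<L\}$, and $\cL f\le\varphi$ on $\B^c$ for a bounded continuous $\varphi$, then
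\begin{equation}\label{eq:Dynkin}
 0\le\E[f(z_\theta)]\le f(z_0)+\E\int_0^\theta\varphi(z_t)\dd t\;.
\end{equation}
To see this, apply It\^o's formula up to the exit from a large ball, and let the radius tend to infinity, using Fatou's lemma for $f$ and dominated convergence for $\varphi$.

Since nothing is assumed about the derivatives of $b$ at infinity, we need a cut-off. Let
\[
 \xi(x)=[-L-x]_+\;,\qquad\chi(x)=[1-\xi(x)^2]_+\;.
\]
Then $\chi=1$ for $x\ge-L$, $\chi=0$ for $x\le-L-1$, and $0\le1-\chi\le\xi^2$.

\begin{lemma}\label{lem:avg}
We have
\begin{gather}
 \biggl|\E\int_0^\theta r_-(y_t)\dd t-\avrg{r_-}\E[\theta]\biggr|\le2\avrg{r_-}\;,\label{eq:avg1}\\
 \E\int_0^\theta r_-(y_t)[1-\chi(x_t)]\dd t\lesssim\sigma^2\avrg{r_-}\E[\theta]\;.\label{eq:avg2}
\end{gather}
\end{lemma}

\begin{proof}
The functions
\[
 F(y)=\int_0^y[r_-(s)-\avrg{r_-}]\dd s\;,\qquad
 \psi(y)=\int_0^\infty\e^{-s}F\bigl(y-\tfrac12\varrho^2\sigma^2s\bigr)\dd s
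\]
are periodic and bounded in absolute value by $\avrg{r_-}$. Integration by parts gives $\psi+\frac12\varrho^2\sigma^2\psi'=F$, so that $\cL\psi=r_--\avrg{r_-}$. Taking $f=\avrg{r_-}\pm\psi$ in~\eqref{eq:Dynkin} proves~\eqref{eq:avg1}.

Next, $b\ge ML$ wherever $\xi>0$. Hence
\[
 \eps\cL(\xi^3)=3\sigma^2\xi-3b\xi^2\le\frac{9\sigma^4}{8ML}-ML(1-\chi)\;.
\]
As $\xi$ vanishes at the initial point, \eqref{eq:Dynkin} gives $\E\int_0^\theta[1-\chi(x_t)]\dd t\lesssim\sigma^4\E[\theta]$. Finally, $|r_-'|\lesssim\sigma^{-2}r_-$ implies $\max r_-\le\avrg{r_-}+\avrg{|r_-'|}\lesssim\sigma^{-2}\avrg{r_-}$, and~\eqref{eq:avg2} follows.
\end{proof}

\section{The test functions}\label{sec:test}

\subsection{Definition}

The process does not pass $x^*_+(y)$ before time $\tau_\B$, so we are free to let the potential keep decreasing beyond that point. This will allow limits of integration that do not depend on $y$. Set
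\[
 V(x,y)=\begin{cases}V_0(x,y)&\text{if }x\le x^*_+(y)\;,\\
 -h_+(y)-(x-x^*_+(y))^2&\text{if }x>x^*_+(y)\;.\end{cases}
\]
The two expressions have the same value and gradient on the curve $x=x^*_+(y)$. Thus $V$ has a locally Lipschitz gradient, is $C^2$ off this curve, and satisfies $\partial_xV=-b$ on $\B^c$. Split $I=[-L-1,L]$ into
\[
 I_1=[-L-1,x^*_-(y)]\;,\qquad I_2=[x^*_-(y),x^*_0(y)]\;,\qquad I_3=[x^*_0(y),L]\;.
\]
Then $V(\cdot,y)$ is strictly increasing on $I_2$, and strictly decreasing on $I_1$ and $I_3$.

The tilt will be a multiple of $G$, where
\[
 G(x,y)=\sum_{i\in\{-,0,+\}}\operatorname{arsinh}\frac{x-x^*_i(y)}{\sigma}\;,\qquad
 g=\partial_xG=\sum_{i\in\{-,0,+\}}\frac{1}{\sqrt{\sigma^2+(x-x^*_i(y))^2}}\;.
\]
For $x\in I$, these formulas give
\begin{equation}\label{eq:G}
 |G|\lesssim\ell\;,\qquad\int_Ig\dd x\lesssim\ell\;,\qquad|\partial_yG|+|\partial_{yy}G|\lesssim\sigma^{-2}\;.
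\end{equation}
For $|\kappa|\le1/\ell$, put $\Psi_\kappa=2V/\sigma^2+\kappa G$. Imitating~\eqref{eq:static}, we define for $x\le L$
\begin{gather*}
 P_\kappa(x,y)=\frac{2}{\sigma^2}\int_{-\infty}^x\chi(x_1)\e^{\Psi_\kappa(x,y)-\Psi_\kappa(x_1,y)}\dd x_1\;,\\
 S_\kappa(x,y)=\int_{-\infty}^xP_\kappa(x_2,y)\dd x_2\;,\qquad
 T_\kappa(x,y)=\int_x^LP_\kappa(x_2,y)\dd x_2\;.
\end{gather*}
The sum $N_\kappa(y)=S_\kappa+T_\kappa$ does not depend on $x$. Our test functions are
\[
 u_\kappa=\frac{T_\kappa}{N_\kappa}=1-\frac{S_\kappa}{N_\kappa}\in[0,1]\;.
\]
They are of class $C^2$. Indeed, $P_\kappa$ is $C^1$. Moreover, the integrand of the double integrals $S_\kappa$ and $T_\kappa$ has a Lipschitz $y$-derivative, and its second $y$-derivative is continuous unless $x_1$ or $x_2$ equals $x^*_+(y)$. This is a null set, so dominated convergence yields two continuous $y$-derivatives, computed under the integral sign.

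Only $x_1,x_2\in I$ contribute to the integrals, so~\eqref{eq:G} implies
\begin{equation}\label{eq:compare}
 P_\kappa=P_0\,\e^{O(|\kappa|\ell)}\;,\qquad\text{and likewise for }S_\kappa,\ T_\kappa,\ N_\kappa\;.
\end{equation}
Here and below, all constants are uniform in $|\kappa|\le1/\ell$.

\subsection{Static estimates}

In this subsection $y$ is frozen and omitted from the notation. The first two lemmas are routine estimates of Laplace integrals, proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:N}
We have $N_\kappa^{-1}=r_-[1+O(\sigma^2+|\kappa|\ell)]$. Moreover, $1-u_\kappa\lesssim\sigma^2$ on $\A$, and $u_\kappa\lesssim\sigma^2$ on $\partial\B$.
\end{lemma}

\begin{lemma}\label{lem:Laplace}
For $j\in\{1,2,3\}$ and $x\in I_j$,
\[
 \int_{I_j}\e^{-2|V(s)-V(x)|/\sigma^2}\dd s\lesssim\sigma^2g(x)\;.
\]
\end{lemma}

The next bound will let us trade $y$-derivatives for an $x$-derivative.

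\begin{lemma}\label{lem:key}
For all $x\le L$, we have $S_\kappa\wedge T_\kappa\lesssim\sigma^2gP_\kappa+\ell$.
\end{lemma}

\begin{proof}
By~\eqref{eq:compare} we may take $\kappa=0$, and we drop the index. Since $S$ vanishes to the left of $I$, let $x\in I$. The definition of $P$ gives, for all $s\in I$,
\begin{equation}\label{eq:P}
 P(s)=\e^{2[V(s)-V(x)]/\sigma^2}P(x)+\frac{2}{\sigma^2}\int_x^s\chi(x_1)\e^{2[V(s)-V(x_1)]/\sigma^2}\dd x_1\;.
\end{equation}
In each case below, the exponents to be integrated are nonpositive by monotonicity of $V$, so that Lemma~\ref{lem:Laplace} applies.
\begin{itemize}
\item On $I_1$, the definition of $P$ gives $P\lesssim g$. Hence $S(x)\lesssim\int_Ig\lesssim\ell$ for $x\in I_1$.
\item If $x\in I_2$, integrate~\eqref{eq:P} over $s\in[x^*_-,x]$. The last term is nonpositive because $s\le x$, so $S(x)-S(x^*_-)\lesssim\sigma^2g(x)P(x)$. By the first case, $S(x^*_-)\lesssim\ell$.
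\item If $x\in I_3$, integrate~\eqref{eq:P} over $s\in[x,L]$. The last term is $O(g(s))$, so $T(x)\lesssim\sigma^2g(x)P(x)+\ell$.\qedhere
\end{itemize}
\end{proof}

\subsection{Sub- and supersolutions}

Write $\eta=\sigma^2+\eps\ell/\sigma^2$.

\begin{prop}\label{prop:sub}
There are constants $c_0,C>0$ with the following property. If $\eps\le c_0\sigma^2/\ell$, then two of the functions $u_\kappa$, denoted $u^+$ and $u^-$, satisfy on $\B^c$
\[
 \eps\cL u^+\le-r_-[\chi-C\eta]\;,\qquad\eps\cL u^-\ge-r_-[1+C\eta]\;.
\]
\end{prop}

\begin{proof}
We have $N_\kappa\partial_xu_\kappa=-P_\kappa$ and $\partial_xP_\kappa=2\chi/\sigma^2+P_\kappa\partial_x\Psi_\kappa$. On $\B^c$, where $\partial_x\Psi_\kappa=-2b/\sigma^2+\kappa g$, this gives the identity
\begin{equation}\label{eq:Lx}
 N_\kappa\cL_xu_\kappa=-\chi-\tfrac12\kappa\sigma^2gP_\kappa\;.
\end{equation}

We turn to the $y$-derivatives. By~\eqref{eq:G}, $\partial_y\Psi_\kappa$ and $\partial_{yy}\Psi_\kappa$ are $O(\sigma^{-2})$ on $I$. The integrands of $S_\kappa$ and $T_\kappa$ are nonnegative, and their domains of integration do not depend on $y$. Therefore
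\[
 |\partial_y^kX|\lesssim\sigma^{-2k}X\qquad\text{for }X\in\{S_\kappa,T_\kappa,N_\kappa\}\text{ and }k\in\{1,2\}\;.
\]
Applying the quotient rule to both $u_\kappa=T_\kappa/N_\kappa$ and $1-u_\kappa=S_\kappa/N_\kappa$, we get $N_\kappa|\partial_y^ku_\kappa|\lesssim\sigma^{-2k}(S_\kappa\wedge T_\kappa)$. Hence $N_\kappa|\cL_yu_\kappa|\lesssim\sigma^{-2}(S_\kappa\wedge T_\kappa)$, and Lemma~\ref{lem:key} yields
\begin{equation}\label{eq:Ly}
 N_\kappa|\cL_yu_\kappa|\le C_0\Bigl(gP_\kappa+\frac{\ell}{\sigma^2}\Bigr)
\end{equation}
with $C_0$ independent of $\kappa$.

Let $u^\pm$ correspond to $\kappa=\pm2C_0\eps/\sigma^2$, which is admissible if $c_0\le1/(2C_0)$. With this choice, the term in $gP_\kappa$ in~\eqref{eq:Lx} absorbs $\eps$ times the one in~\eqref{eq:Ly}. What remains is
\[
 \pm\bigl(\eps N_\kappa\cL u^\pm+\chi\bigr)\le C_0\frac{\eps\ell}{\sigma^2}\;.
\]
Since $N_\kappa^{-1}=r_-[1+O(\eta)]$ by Lemma~\ref{lem:N}, and $0\le\chi\le1$, the claim follows.
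\end{proof}

\section{Proof of the main result}\label{sec:proof}

\subsection{The sharp estimate}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Apply~\eqref{eq:Dynkin} to $f=u^+\le1$ and $\theta=\tau_\B\wedge n$. Proposition~\ref{prop:sub} and Lemma~\ref{lem:avg} give
\[
 \eps\ge\E\int_0^\theta r_-(y_t)[\chi(x_t)-C\eta]\dd t\ge\avrg{r_-}\bigl[(1-C'\eta)\E[\theta]-2\bigr]
\]
for a constant $C'\ge C$, where we take $c_0$ and $\sigma$ so small that $C'\eta\le\frac12$. Letting $n\to\infty$, we find
\[
 \E[\tau_\B]\le\frac{\eps}{\avrg{r_-}}[1+2C'\eta]+4\;.
\]
In particular, $\tau_\B$ has finite mean, and we may apply~\eqref{eq:Dynkin} to $f=1-u^-$ and $\theta=\tau_\B$. By Lemma~\ref{lem:N}, $f(z_0)=O(\sigma^2)$ and $f(z_{\tau_\B})=1-O(\sigma^2)$. Hence
\[
 \eps[1-O(\sigma^2)]\le(1+C\eta)\,\E\int_0^{\tau_\B}r_-(y_t)\dd t\le(1+C\eta)\avrg{r_-}\bigl[\E[\tau_\B]+2\bigr]\;.
\]
Together, the two bounds show that $\E[\tau_\B]=\eps\avrg{r_-}^{-1}[1+O(\eta)]+O(1)$, as claimed.
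\end{proof}

\subsection{Larger frequencies}\label{ssec:rough}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $\alpha=\gamma/(6|I|)$. The function $[\partial_xV]_+$ is continuous, periodic in $y$, vanishes for $x\notin I_2$, and has integral $h_-(y)$ in $x$. Mollifying it and adding $2\alpha$, we obtain a smooth function $q$, periodic in $y$, constant for large $|x|$ and independent of $\eps$ and $\sigma$, such that
\[
 \alpha\le q-[\partial_xV]_+\le3\alpha\;.
\]
For $x\le L$, put $Q(x,y)=\int_x^Lq(s,y)\dd s$ and $v=\e^{-2Q/\sigma^2}\in(0,1]$. The derivatives $\partial_xq$, $\partial_yQ$ and $\partial_{yy}Q$ are bounded. On $\B^c$ we have $q\ge\alpha$ and $q+b\ge\alpha$, so that
\[
 \eps\cL v=\frac{2}{\sigma^2}\bigl[q(q+b)+O(\sigma^2+\eps)\bigr]v\ge v
\]
for small $\eps$ and $\sigma$. On $I$ we have $2Q\le2h_-+\gamma$, whence $r_-\chi\lesssim\e^{\gamma/\sigma^2}v$. Lemma~\ref{lem:avg} and~\eqref{eq:Dynkin}, with $f=1-v$ and $\theta=\tau_\B\wedge n$, now give
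\[
 \avrg{r_-}\bigl[\tfrac12\E[\theta]-2\bigr]\le\E\int_0^\theta r_-(y_t)\chi(x_t)\dd t\lesssim\e^{\gamma/\sigma^2}\,\E\int_0^\theta v(z_t)\dd t\le\eps\e^{\gamma/\sigma^2}\;.
\]
Letting $n\to\infty$ gives the upper bound on $R_1$. The lower bound is trivial, as $R_1\ge-1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
Theorem~\ref{thm:main} applies, since $x>-L$ on $\partial\A$. Let $h^{\min}=h^{\min}_-\wedge h^{\min}_+$. By~\eqref{eq:gap},
\[
 \avrg{r_-}\lesssim\avrg{\lambda_1}\lesssim\e^{-2h^{\min}/\sigma^2}\;.
\]
If $\eps\le c_0\sigma^2/\ell$, each term in part~(a) is thus dominated by a term of~\eqref{eq:B}. Otherwise,
\[
 \frac{\eps^2\ell}{\sigma^{7/2}\avrg{\lambda_1}^{1/2}}\gtrsim\frac{\sigma^{1/2}}{\ell}\e^{h^{\min}/\sigma^2}\gtrsim\e^{h^{\min}/(2\sigma^2)}\;,
\]
and~\eqref{eq:B} follows from part~(b) with $\gamma=h^{\min}/2$.
\end{proof}

\appendix

\section{Laplace asymptotics}\label{app}

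\begin{proof}[Proof of Lemma~\ref{lem:N}]
By~\eqref{eq:compare} it suffices to treat $\kappa=0$, for which
\[
 N_0=\frac{2}{\sigma^2}\iint_{-L-1\le x_1\le x_2\le L}\chi(x_1)\e^{2[V(x_2)-V(x_1)]/\sigma^2}\dd x_1\dd x_2\;.
\]
As $V$ increases on $I_2$ and decreases elsewhere, the difference $V(x_2)-V(x_1)$ attains its maximum $h_-$ on this triangle only at $(x_1,x_2)=(x^*_-,x^*_0)$. Consider a square of small fixed size centred at that point. By compactness, the difference is at most $h_--c$ outside the square, with $c>0$ independent of $y$. The exterior therefore contributes $O(\e^{-c/\sigma^2})/r_-$ to $N_0$.

On the square, $\chi=1$ and $V=V_0$, and the integral is a product of two one-dimensional Laplace integrals. Its contribution is
\[
 \frac{2}{\sigma^2}\cdot\frac{\sqrt\pi\,\sigma}{\omega_-}\e^{2h_-/\sigma^2}\cdot\frac{\sqrt\pi\,\sigma}{\omega_0}\,[1+O(\sigma^2)]=\frac{1+O(\sigma^2)}{r_-}\;.
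\]
The relative error is $O(\sigma^2)$, uniformly in $y$, because the cubic Taylor terms are odd, $\partial_x^4V_0$ is bounded on $I$, and the $\omega_i$ are bounded away from zero. This proves the first assertion.

If the square is small enough, it misses the domain of integration of $S_0$ when $(x,y)\in\A$, and that of $T_0$ when $(x,y)\in\partial\B$. Then $S_0/N_0$, respectively $T_0/N_0$, is $O(\e^{-c/\sigma^2})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Laplace}]
Let $d(x)$ be the distance from $x$ to $\{x^*_-,x^*_0,x^*_+\}$. Since the zeros of $b$ are simple, $|\partial_xV|\gtrsim d$ on $I$. For $s\in I_j$, let $J$ be the segment between $x$ and $s$, and let $D=|s-x|$. Monotonicity gives $|V(s)-V(x)|\gtrsim\int_Jd$.

The set $\{d<D/12\}$ has measure at most $D/2$, so $\int_Jd\ge D^2/24$. As $d$ is $1$-Lipschitz, we also have $Dd(x)\le\int_Jd+D^2/2\le13\int_Jd$. Therefore
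\[
 |V(s)-V(x)|\gtrsim|s-x|^2+d(x)|s-x|\;.
\]
The first term bounds the integral in the lemma by $O(\sigma)$, and the second by $O(\sigma^2/d(x))$. The smaller of these is $O\bigl(\sigma^2/\sqrt{\sigma^2+d(x)^2}\bigr)$, which is $O(\sigma^2g(x))$.
\end{proof}

\end{document}
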